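\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\LL{\mathbb{L}}
\def\eps{\varepsilon}
\def\cL{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\pe{[\varphi,\vec e_3]}
\def\pes{[\varphi^*,\vec e_3]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ecc}{ecc}

\begin{document}
\title{The Bernstein problem for height-dependent weighted area functionals in $\R^3$ and $\LL^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the complete mean convex $\pe$-minimal surfaces in $\R^3$ when $1/\dot\varphi$ is convex with slope in $[-1,0)$. If $1/\dot\varphi$ is integrable at the upper end of its domain, these surfaces are in bijection with the convex planar domains containing no half-plane. Otherwise they are bowls, catenary cylinders, tilted wings and a two-parameter family of $\Delta$-wings. Through the Calabi correspondence we then determine all entire spacelike graphs in $\LL^3$ for the partner weights, which include translating solitons and singular maximal surfaces.
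\end{abstract}

\section{Introduction}
Let $\varphi$ be a smooth function of the height $z$, defined on an open interval $I$. A surface in $\R^2\times I\subseteq\R^3$ is \emph{$\pe$-minimal} if it is stationary for $\int e^{\varphi}d\Sigma$. This means that
\begin{equation}\label{H}
H=\dot\varphi\,\eta,
\end{equation}
where $H$ is the sum of the principal curvatures and $\eta=\langle N,\vec e_3\rangle$ is the angle function. A spacelike surface in the Lorentz--Minkowski space $\LL^3$ is \emph{$\pes$-maximal} if it is stationary for $\int e^{-\varphi^*}d\Sigma$. For the graph of a function $u^*$ the condition reads
\begin{equation}\label{max}
\dv\frac{Du^*}{\sqrt{1-|Du^*|^2}}=\frac{\dot\varphi^*(u^*)}{\sqrt{1-|Du^*|^2}} .
\end{equation}
Mart\'inez, Mart\'inez-Trivi\~no and dos Santos \cite{MM1,MMS2} extended Calabi's correspondence \cite{Ca} to these two classes of surfaces. The partner weights are related by
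\begin{equation}\label{partner}
\varphi^*(z^*)=\varphi(z),\qquad dz^*=e^{\varphi}dz .
\end{equation}

The first global question about these equations is the Bernstein problem: find all complete graphs in $\R^3$ and all entire graphs in $\LL^3$. For non-constant weights the following is known.
\begin{itemize}
\item For translating solitons in $\R^3$, $\varphi=z$, the problem was solved by Wang \cite{Wa}, Spruck and Xiao \cite{SX}, and Hoffman, Ilmanen, Mart\'in and White \cite{HIMW}; see also \cite{BLT}.
\item For singular minimal surfaces, $\varphi=\alpha\log|z|$, and for their Lorentzian partners, the invariant examples and the Dirichlet problem are treated in \cite{Lo1,Lo2,Lo3}. When $\alpha=-2$ these are the minimal surfaces of hyperbolic space, for which graphs with prescribed asymptotic boundary are studied in \cite{Li,ST,HSW}.
\item In $\LL^3$, completeness of the induced metric is very restrictive \cite{CQ,MM3}, but there are many entire translating solitons \cite{Di}.
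\item For more general $\varphi$, the cylindrical and rotational examples are described in \cite{MM2}. A convexity theorem for weights of at most quadratic growth is proved in \cite{MMS1}, under embeddedness, genus and curvature hypotheses.
\end{itemize}
To our knowledge, no classification has been published beyond the linear weight.

Here we solve both problems for an infinite-dimensional class of weights. We call $\varphi$ \emph{admissible} if it is an increasing diffeomorphism of $I$ onto $\R$ and
\begin{equation}\label{adm}
\eps:=1/\dot\varphi\ \text{ is convex},\qquad -1\le\dot\eps<0 .
\end{equation}
Then $I=(-\infty,b)$, and after a vertical translation $0\le b\le\infty$. Examples are $\varphi=\alpha\log(-z)$ with $\alpha\le-1$, and the weight of quadratic growth given by $2\dot\varphi=z+\sqrt{z^2+4}$. A surface in $\R^2\times I$ is called \emph{complete} if the metric $\dot\varphi^2ds^2$ is complete. Equivalently, every divergent path whose height stays in a compact subset of $I$ has infinite length. This holds if the surface is proper in $\R^2\times I$, or is complete for $ds^2$ or for $e^\varphi ds^2$.

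\begin{mainthm}\label{A}
Let $\varphi$ be admissible, and let $\Sigma$ be a connected, complete, immersed $\pe$-minimal surface with $H\ge0$ that is not contained in a vertical plane. Then $\Sigma$ is the graph of a convex function on a convex domain $\Omega\subseteq\R^2$, which tends to $b$ at $\partial\Omega$.
\begin{enumerate}[(i)]
\item If $\int^b\eps\,dz<\infty$, then $\Sigma\mapsto\Omega$ is a bijection onto the set of convex domains that contain no half-plane.
\item If $\int^b\eps\,dz=\infty$, then $b=\infty$, and up to rigid motions of the horizontal plane these surfaces are exactly the following. For each $c\in\R$ there is one entire rotational graph with lowest height $c$. For each $l>\frac\pi2\eps(\infty)$ there are, over the strip $|x|<l$,
\begin{enumerate}[a)]
\item one catenary cylinder, whose lowest height we call $c_l$;
\item one tilted wing, which is strictly increasing in $y$ and asymptotic to this cylinder as $y\to-\infty$;
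\item for each $c>c_l$, one $\Delta$-wing, which has compact level curves and lowest height $c$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

For a convex domain $\Omega$, let $\rho_\Omega(r)$ be the inradius of $\Omega\cap\{x^2+y^2<r^2\}$.

\begin{mainthm}\label{B}
Let $\varphi^*:I^*\to\R$ be an increasing diffeomorphism such that $1/\dot\varphi^*$ is convex with slope in $[0,1)$. Then the partner weight $\varphi$ is admissible, and every spacelike solution $u^*:\R^2\to I^*$ of \eqref{max} is convex. Up to horizontal translations, the Calabi correspondence is a bijection between these solutions and
\begin{enumerate}[(i)]
\item the graphs of Theorem \ref{A}(i) with $\int^\infty e^{\varphi(-\rho_\Omega(r))}dr=\infty$, if $\int^b\eps\,dz<\infty$;
\item all the graphs of Theorem \ref{A}(ii), if $\int^b\eps\,dz=\infty$.
\end{enumerate}
\end{mainthm}

For singular maximal surfaces, $\varphi^*=\beta\log z^*$ with $\beta>1$, the entire graphs thus correspond to the convex domains with $\int^\infty\rho_\Omega^{-\beta/(\beta-1)}dr=\infty$. Here $\dot\varphi^*$ is decreasing, so \eqref{max} has the wrong sign for the comparison principle, and passing to the Euclidean partner restores it. For translating solitons, $\varphi^*=z^*$, every convex domain containing no half-plane occurs.

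The bound $\dot\eps\ge-1$ is sharp (Remark \ref{sharp}). Concave weights, such as those of singular minimal surfaces with $\alpha>0$, are not treated. Only the values of $\varphi$ at the heights attained by $\Sigma$ matter. For instance, Theorem \ref{A} lists all complete mean convex surfaces for $\varphi=z^2/2$ in any half-space $z\ge a>1$.

Several ideas come from earlier work. We study the curvature ratio with the Omori--Yau principle, as in \cite{SX,MMS1}, but Lemma \ref{ineq} makes any blow-up analysis unnecessary. Uniqueness in case (i) uses the concavity function of Korevaar and Kennington \cite{Ko1,Ke}. The treatment of entire graphs follows Wang's strategy \cite{Wa} of approximation by curve shortening flow, and ends with an argument in the style of Bernstein and Hopf \cite{Ho}. Over strips we compare translates, as in \cite{HIMW}.

Section \ref{s2} proves convexity, and Section \ref{s3} collects estimates for convex solutions. Sections \ref{s4} and \ref{s5} prove the two cases of Theorem \ref{A}. Section \ref{s6} proves Theorem \ref{B}.

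\section{Convexity}\label{s2}
From now on $\varphi$ is admissible. We write $f=\dot\varphi$ and $\mu=-\dot\eps$, and let $\tau$ be a primitive of $\eps$. Then $\mu\in(0,1]$ is non-increasing, $e^\varphi\eps$ is non-decreasing, and
\[
\dot f=\mu f^2,\qquad \ddot f=\nu f^3,\qquad \nu:=2\mu^2-\eps\ddot\eps .
\]
Also $\eps(z)/|z|\to\mu_0>0$ as $z\to-\infty$. If $b=\infty$, then $\mu\to0$ at $+\infty$. If $b<\infty$, then $\eps\to0$ at $b$, and we extend $\eps$ by zero.

Let $\Sigma$ satisfy \eqref{H}. Let $S=-dN$ be its shape operator, $K$ its Gauss curvature, and $\cL=\Delta+f\langle\nabla z,\nabla\cdot\rangle$. We have $\nabla^2z=\eta S$ and $\nabla\eta=-S\nabla z$. The Codazzi equation and Simons' identity give (cf.\ \cite{MM2})
\begin{gather}
\cL x=\cL y=0,\qquad \cL z=f,\qquad \cL\eta=-(|S|^2+\dot f|\nabla z|^2)\eta,\label{Leta}\\
\cL S=(\dot f\eta^2-|S|^2)S-\dot f(\nabla z\otimes S\nabla z+S\nabla z\otimes\nabla z)+\ddot f\eta\,\nabla z\otimes\nabla z.\label{LS}
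\end{gather}
If $H\ge0$, the strong maximum principle shows that either $\Sigma$ lies in a vertical plane or $\eta>0$. We assume the latter. Let $\kappa_1\le\kappa_2$ be the principal curvatures, and put $\omega=\log((\kappa_2-\kappa_1)/H)$. Thus $\omega>0$ exactly where $K<0$.

\begin{lemma}\label{ineq}
On $\{\omega>0\}$ we have $\Delta\omega+f|\nabla\omega|\ge f^2|\nabla z|^2\sinh^2\omega$.
\end{lemma}
\begin{proof}
Put $q=-\kappa_1/H$, so that $e^\omega=1+2q$. Subscripts on $q$ and $z$ denote derivatives in a principal frame. We use \eqref{LS}, its trace, and
$\cL\kappa_1=(\cL S)_{11}-2(S_{112}^2+S_{122}^2)/(\kappa_2-\kappa_1)$. They give
\begin{multline*}
\cL q+2\langle\nabla\log H,\nabla q\rangle=\frac{2(S_{112}^2+S_{122}^2)}{(1+2q)H^2}\\
-f^2\big[(1+q)(\nu+2\mu q)z_1^2+q(\nu-2\mu(1+q))z_2^2\big].
\end{multline*}
Since $\partial_i\log H=f(\mu-\kappa_i/H)z_i$, we have
\begin{align*}
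S_{122}&=\partial_1\kappa_2=H\big(q_1+(1+q)(\mu+q)fz_1\big),\\
S_{112}&=\partial_2\kappa_1=-H\big(q_2+q(\mu-1-q)fz_2\big).
\end{align*}
Substituting these and the value of $\nu$, we obtain
\begin{multline*}
\Delta q=\frac{2|\nabla q|^2+(2\mu-1)f(z_1q_1-z_2q_2)}{1+2q}\\
+\frac{2q(1+q)\big(q(1+q)+\mu(1-\mu)\big)}{1+2q}f^2|\nabla z|^2+f\ddot\eps\big((1+q)z_1^2+qz_2^2\big).
\end{multline*}
The terms containing $\mu(1-\mu)$ and $\ddot\eps$ are non-negative, and $|2\mu-1|\le1$. To conclude, use $\Delta\omega=2e^{-\omega}\Delta q-4e^{-2\omega}|\nabla q|^2$ and $2q(1+q)=e^\omega\sinh\omega$.
\end{proof}

\begin{lemma}\label{metric}
The metric $\tilde g=(1+\eta)^4f^2ds^2$ has curvature at least $-4$.
\end{lemma}
\begin{proof}
From \eqref{Leta} and $S^2=HS-K$ we get
\[
\Delta\log(1+\eta)=K+\frac{f\langle S\nabla z,\nabla z\rangle}{(1+\eta)^2}-\frac{\eta(H^2+\dot f|\nabla z|^2)}{1+\eta}\le K+f|S| .
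\]
Also $\Delta\log f=\mu f^2\eta^2+(\dot\mu f+\mu^2f^2)|\nabla z|^2\le f^2$. Hence
\[
(1+\eta)^4f^2\tilde K\ge-K-2f|S|-f^2\ge\tfrac12|S|^2-2f|S|-\tfrac32f^2\ge-4f^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{convex}
If $\Sigma$ is connected and complete and $\eta>0$, then $\Sigma$ is the graph of a convex function on a convex domain $\Omega$, which tends to $b$ at $\partial\Omega$.
\end{theorem}
\begin{proof}
Suppose that $\sup\omega>2\omega_0>0$. Put $F=\omega-\delta\eta$ with $0<\delta<\omega_0$, and $s=|\nabla z|$. Where $\omega>0$ we have $\frac12\eta^2e^{2\omega}\le|S|^2/f^2\le e^{2\omega}$. So Lemma \ref{ineq} and \eqref{Leta} give
\[
f^{-2}(\Delta F+f|\nabla F|)\ge s^2\sinh^2\omega+\tfrac\delta2\eta^3e^{2\omega}-2\delta se^\omega .
\]
On $\{F>\omega_0\}$ we have $2\delta se^\omega\le\frac12s^2\sinh^2\omega+C(\omega_0)\delta^2$. Since $s^2+\eta^2=1$, for small $\delta$ it follows that $\tilde\Delta F+|\tilde\nabla F|\ge ce^{2F}$ there, in the metric $\tilde g$ and with $c>0$. For $h=e^{-F}$ this reads
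\[
|\tilde\nabla h|^2-h\tilde\Delta h+h|\tilde\nabla h|\ge c .
\]
Truncate $h$ smoothly where it is not close to its infimum. The metric $\tilde g$ is complete, so by Lemma \ref{metric} the Omori--Yau principle \cite{Ya} applies. It gives a minimizing sequence with $\tilde\nabla h\to0$ and $\liminf\tilde\Delta h\ge0$, a contradiction. Hence $S\ge0$.

The vertical projection is a local diffeomorphism. Fix $p\in\Sigma$, and let $U$ be the open set of endpoints of those lifts of straight segments that start at $p$. The projection is injective on $U$, and $z$ is convex along each lift. Consider a convergent sequence of segments whose lifts end below a height $z_0<b$. By convexity, the heights of these lifts lie in a fixed compact subset of $I$. The maximal lift of the limit segment therefore has finite length for $f^2ds^2$, and by completeness the whole segment lifts. So $U$ is closed, and $U=\Sigma$. As $p$ is arbitrary, $\Omega$ is convex. The same lifting argument shows that the height tends to $b$ at $\partial\Omega$.
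\end{proof}

\begin{remark}\label{sharp}
Let $\varphi=\alpha\log(-z)$ with $-1<\alpha<0$, so that $\dot\eps=1/\alpha<-1$. Let $r>0$ solve $rr''=(1+\alpha)(1+r'^2)$. The lower half of the rotational surface $x^2+z^2=r(y)^2$ is a complete $\pe$-minimal graph with $H>0$ and $K<0$ (cf.\ \cite{Lo1}).
\end{remark}

\section{Estimates for convex solutions}\label{s3}
Write $X=(x,y)$, $W=\sqrt{1+|Du|^2}$ and $a(p)=(\mathrm{Id}+p\otimes p)^{-1}$. By a \emph{solution} we mean a convex function $u:\Omega\to I$ that tends to $b$ at $\partial\Omega$ and satisfies
\begin{equation}\label{pde}
\cQ u:=\tr\big(a(Du)D^2u\big)=f(u).
\end{equation}
We set $u=b$ outside $\Omega$. The graph of a solution is complete, so by Theorem \ref{convex} it remains to classify solutions. We use two standard facts.

First, $f$ is strictly increasing. So $u-w$ has no positive local maximum if $w$ is a supersolution, that is, if $\cQ w\le f(w)$.

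Second, the difference $v$ of two solutions satisfies a linear elliptic equation. Call a point with $v=|Dv|=0$ a \emph{tangency}. Unless $v\equiv0$, tangencies are isolated, and the nodal set divides a neighborhood of each into at least four sectors of alternating signs \cite{Be}. By the first fact no nodal domain is relatively compact, so these sectors lie in different nodal domains.

For a solution depending only on $x$, the quantity $e^{\varphi(u)}/W$ is constant. Thus $u$ is bounded below, $u''$ has a positive lower bound, and $u$ attains a minimum $c$. Such a \emph{catenary} is defined on an interval of length $2\ell(c)$, where
\[
\ell(c)=\int_0^\infty\frac{\eps(\varphi^{-1}(\varphi(c)+s))}{\sqrt{e^{2s}-1}}\,ds .
\]
The function $\ell$ decreases strictly from $\infty$ to $\frac\pi2\eps(b)$.

\begin{lemma}\label{chord}
Suppose that the restriction of a solution $u$ to a line has minimum $c$. Then $u'^2\le e^{2(\varphi(u)-\varphi(c))}-1$ on this line. The line meets $\Omega$ in length at least $2\ell(c)\ge2\eps(c)$. For $z>c$ it meets $\{u<z\}$ in length at least $2\eps(c)\sqrt{1-e^{-2(\varphi(z)-\varphi(c))}}$.
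\end{lemma}
\begin{proof}
Every normal curvature is at most $H$, so $u''\le f(u)(1+u'^2)$. Integrate twice, using $\eps(\varphi^{-1}(\varphi(c)+s))\ge\eps(c)e^{-s}$.
\end{proof}

In particular, $u\ge-C(1+w)$ on any chord of $\Omega$ of length $w$.

\begin{lemma}\label{compact}
Let $u_k$ be solutions for admissible weights with $\eps_k\to\bar\eps$ locally uniformly on $\R$, and let $\{\bar\eps>0\}=(-\infty,\bar b)$. Suppose that $u_k(X_0)$ converges in $(-\infty,\bar b)$ and that $Du_k(X_0)$ is bounded. Then a subsequence converges to a solution $u$ for $f=1/\bar\eps$. The convergence is $C^2_{loc}$ on the domain of $u$, and $\min(u_k,z)\to\min(u,z)$ locally uniformly on $\R^2$ for each $z<\bar b$.
\end{lemma}
\begin{proof}
Convexity gives $|\nabla\log\eta|\le|S|/\eta\le f_k$. If $u_k(X_0)$ and $u_k(X)$ are less than $z$, the graph over the segment $[X_0,X]$ lies below height $z$ and has length at most $C(z,|X|)$. So the functions $\min(u_k,z)$ are locally uniformly Lipschitz. The lemma follows from the Arzel\`a--Ascoli theorem and interior elliptic estimates.
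\end{proof}

The next lemma says that a long and thin sublevel set already has almost its final width. Let $g(y,z)$ be the length of $\{x:u(x,y)<z\}$.

\begin{lemma}\label{width}
For each $\delta\in(0,1)$ there is $\Lambda$, independent of the weight and of the solution, with the following property. Suppose that $\mu(z_0)\le\frac12$, $\varphi(z_1)-\varphi(z_0)\ge\Lambda$ and $g_1:=g(0,z_1)<\infty$. Suppose also that $\{u<z_0\}$ meets both lines $y=\pm\Lambda g_1$. Then $g(0,z)\le(1+\delta)g_1$ for all $z<b$.
\end{lemma}
\begin{proof}
Rescale $\R^3$ so that $g_1=1$, and take $\tau(z_1)=0$. By Lemma \ref{chord}, $\eps(z_0)\le1$. All sublevel sets have the same recession cone, so $g$ is finite. Where $g>0$, the surface consists of a concave sheet $x=x_+(y,z)$ and a convex sheet $x=x_-(y,z)$. They satisfy $\tr(a(Dx_\pm)D^2x_\pm)+f\partial_zx_\pm=0$. Since $a\le\mathrm{Id}$, the concave function $g=x_+-x_-$ satisfies
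\begin{equation}\label{lin}
Pg:=g_{yy}+g_{zz}+fg_z\le0 .
\end{equation}

Suppose that $g(0,z_2)=1+\delta$, and let $z_1\le z\le z_2$. Consider the two halves $\{u<z,\ \pm y>0\}$. If a half is bounded, its boundary arc turns by at least $\pi/2$, since its endpoints are at distance at most $2$ and it reaches $|y|=\Lambda$. By \eqref{pde} and convexity, the curvature $\kappa$ of the level curves satisfies $\kappa|D\tau(u)|\le1$. The coarea formula then shows that this half has area at least $(\Lambda+\pi\tau(z))/2$. By concavity of $g$, the shorter half has area at most three times its extent in $y$. So both halves reach $|y|=(\Lambda+\tau)/6$.

Put $R=(\Lambda+\tau)/7$, $R_2=R(z_2)$ and $E=\{z_0\le z\le z_2,\ |y|\le R\}$. Then $g>0$ on $E$. Define
\[
\chi=e^{\varphi(z_0)-\varphi}+2e^{-R/15}\cosh\frac y{15}+R_2^{-1/4}+R_2^{-7/4}\big(y^2+4(\tau(z_2)-\tau)\big).
\]
Since $P\tau=1-\mu\ge\frac12$ and $\eps\le1$, we have $P\chi\le0$, term by term. On the sides and the bottom of $E$ we have $\chi\ge1$. On the top, $\chi\ge|y|/R_2$ and $g\ge(1+\delta)(1-|y|/R_2)$. The maximum principle gives $g\ge(1+\delta)(1-\chi)$ on $E$. But $\chi(0,z_1)=O(\Lambda^{-1/4})$, which contradicts $g_1=1$ for large $\Lambda$.
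\end{proof}

\section{Classification by convex domains}\label{s4}
In this section $\tau(b)<\infty$. The two propositions below prove Theorem \ref{A}(i).

\begin{proposition}\label{exist}
A convex domain carries a solution if and only if it contains no half-plane.
\end{proposition}
\begin{proof}
Let $D=\{\varrho<0\}$ be bounded, with $\varrho$ smooth and uniformly convex, and let $z<b$. For large $\Lambda$, the functions $z+\Lambda\varrho$ and $z$ are barriers for \eqref{pde} with boundary value $z$. Since $\dot f>0$, the gradient obeys the maximum principle. So this Dirichlet problem is solved by a function $u_z$ \cite[Chapters 11 and 13]{GT}, which increases with $z$.

On a disc $|X-X_0|<r$ put $\sigma=r^2-|X-X_0|^2$. Define $w=b-\delta\sigma$ if $b<\infty$, and $\tau(w)=\tau(b)-\delta\sigma$ if $b=\infty$. In the first case $\cQ w\le4\delta$, and in the second $\eps(w)\cQ w\le4\delta+\mu(w)$. So $w$ is a supersolution for small $\delta$. Consequently, any function satisfying \eqref{pde} obeys
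\begin{equation}\label{upper}
u(X_0)\le M(r)<b\quad\text{if $X_0$ is at distance more than $r$ from the boundary.}
\end{equation}

Interior gradient bounds follow by Korevaar's argument \cite{Ko2}. If $m<u<M$ on the disc, put $\zeta=\sigma/r^2-(M-u)/(2M-2m)$. At a maximum of $(e^{\Lambda\zeta}-1)/\eta$, \eqref{Leta} gives $\Lambda|\nabla\zeta|^2\le4/r^2$. For large $\Lambda$ this bounds $\eta$ below at that point, and hence at $X_0$.

As $z\to b$, the functions $u_z$ therefore converge to a function $u_D$ that satisfies \eqref{pde} and tends to $b$ at $\partial D$. It is convex by Theorem \ref{convex}.

Exhaust $\Omega$ by such domains $D_k$. The functions $u_{D_k}$ decrease. If $\Omega$ contains no half-plane, its chords in some direction are bounded. Then the $u_{D_k}$ are locally bounded below by Lemma \ref{chord}, and Lemma \ref{compact} gives a solution on $\Omega$.

If the domain of a solution $u$ contains a half-plane $\Pi$, exhaust $\Pi$ instead. Then $u_{D_k}\ge u$, and the limit is the largest solution on $\Pi$. It is invariant under translations along $\partial\Pi$, so it is a catenary. This is impossible, because $\ell<\infty$.
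\end{proof}

\begin{proposition}\label{unique}
Two solutions $u$ and $u_0$ on the same domain $\Omega$ coincide.
\end{proposition}
\begin{proof}
It suffices to prove $u\le u_0$. Let $\Gamma$ be the recession cone of $\Omega$.

\emph{Case 1: $\Gamma$ has empty interior.} Lemma \ref{chord} gives $u_0\ge-o(|X|)$ at infinity. Let $u_1$ be a solution on a disc $D\Subset\Omega$. Take $s=0$ if $b<\infty$, and $0<s<1$ if $b=\infty$. For $X_0\in\Omega$ and $X_1\in D$ put
\begin{gather*}
X=(1-s)X_0+sX_1,\qquad\bar u=(1-s)u_0(X_0)+su_1(X_1),\\
\Psi=u(X)-\bar u-\delta\langle X\rangle,\qquad\langle X\rangle=\sqrt{1+|X|^2}.
\end{gather*}
We have $u(X)\le M<\infty$, by \eqref{upper} if $b=\infty$, and $\bar u\ge-o(\langle X\rangle)$. So a positive supremum of $\Psi$ is attained.

At such a point the gradients of $u_0$ and, if $s>0$, of $u_1$ equal $p=Du(X)-\delta D\langle X\rangle$. Put $\eps_i=\eps(u_i(X_i))$ and $\bar\eps=(1-s)\eps_0+s\eps_1\ge\eps(\bar u)$. The second variation in the directions $(\eps_0\xi,\eps_1\xi)$ gives
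\[
\bar\eps^{\,2}(D^2u-\delta D^2\langle X\rangle)\le(1-s)\eps_0^2D^2u_0+s\eps_1^2D^2u_1 .
\]
Take the trace against $a(p)\ge(1+\delta)^{-2}a(Du)$. This gives
\[
(1+\delta)^{-2}f(u)\le f(\bar u)+2\delta/\langle X\rangle\le(1+C\delta)f(\bar u),
\]
so $\eps(\bar u)-\eps(u)\le C\delta\eps(\bar u)$. By convexity of $\eps$, the left side is at least $\mu(M)(u-\bar u)$ if $b=\infty$, and at least $\eps(\bar u)(u-\bar u)/(b-\bar u)$ if $b<\infty$. In both cases $u-\bar u\le C\delta(1+|\bar u|)$. Hence
\[
\sup\Psi\le\delta\big(C(1+|\bar u|)-\langle X\rangle\big)\le C'\delta .
\]
Letting $\delta\to0$ and then $s\to0$ gives $u\le u_0$.

\emph{Case 2: $\Gamma$ has interior.} Choose coordinates so that $\Gamma=\{y\ge\sigma|x|\}$ with $\sigma>0$, and $\overline\Omega\subset\{y>0\}$. For $\lambda\ge1$ put $u_0^\lambda(x,y)=u_0(x,y/\lambda)$. This is a supersolution, because
\[
\cQ u_0^\lambda=\tr\big((\mathrm{diag}(1,\lambda^2)+Du_0\otimes Du_0)^{-1}D^2u_0\big)\le\cQ u_0 .
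\]

In the interior of $\Gamma$, the functions $u(kX)/k$ converge to the recession function $\hat u$. It is finite by Lemma \ref{chord} and non-positive by \eqref{upper}. These functions are solutions for the weights with $\eps_k(z)=\eps(kz)/k\to\mu_0\max(-z,0)$. Their Laplacians thus have local positive lower bounds, so $\hat u<0$. By Lemma \ref{compact}, $\hat u$ is a solution for the limit weight and vanishes on $\partial\Gamma$. The same holds for $\hat u_0$.

For large $\lambda$ we have $\hat u_0^\lambda\ge\hat u$. If the least such $\lambda\ge1$ were greater than $1$, these homogeneous functions would touch inside the smaller cone. This contradicts the strong maximum principle. So $\hat u_0\ge\hat u$, and by symmetry $\hat u_0=\hat u$.

Fix $\lambda>1$. The closure of the domain of $u_0^\lambda$ lies in $\Omega$, and its directions at infinity lie in the interior of $\Gamma$. So $u-u_0=o(y)$ on this domain, while convexity gives $u_0-u_0^\lambda\le(1-1/\lambda)\,y\,\hat u_0(0,1)$. Hence $u<u_0^\lambda$ near its boundary and near infinity, and comparison gives $u\le u_0^\lambda$. Let $\lambda\to1$.
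\end{proof}

\section{Bowls and wings}\label{s5}
In this section $b=\infty$ and $\tau(\infty)=\infty$. Put $C_t=\{\tau(u)<t\}$. Where $Du\neq0$, put $n=Du/|Du|$, $\kappa=\dv n$ and $\gamma=\operatorname{arccot}|Du|$. Equation \eqref{pde} becomes $\eps\kappa|Du|-\eps\partial_n\gamma=1$, where $\partial_n\gamma\le0$. Since $\dot\eps<0$,
\begin{equation}\label{area}
\eps\kappa|Du|\ \le\ 1\ \le\ \eps\kappa|Du|+\eps\gamma\kappa-\dv(\eps\gamma n).
\end{equation}
By the coarea formula, the integral of $\eps\kappa|Du|$ over a region is the integral in $t$ of the turning angle of $\partial C_t$ in that region. The first inequality also says that the normal speed of $\partial C_t$ is at least $\kappa$.

The domain $\Omega$ contains a line. Otherwise some line would cut off a bounded cap of $\Omega$. For all large $t$ the curve $\partial C_t$ would turn by a definite angle in this cap, and \eqref{area} would give the cap infinite area. So $\Omega$ is a strip or contains a half-plane.

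\subsection{$\Omega$ contains a half-plane}
For a bounded convex domain $C$, let $\ecc(C)$ be the infimum over discs $B$ of the Hausdorff distance $d_H(C,B)$ divided by the radius of $B$. We need the following facts about curve shortening flow.
\begin{enumerate}[(F1)]
\item The flow of $C$ is smooth for positive times and depends continuously on $C$. It loses area at the rate $2\pi$, and $\ecc\to0$ at the extinction time \cite{GH}.
\item There are $\theta\in(0,\frac14)$ and $e_0>0$ such that, if $\ecc(C)\le e_0$, then $\ecc\le\frac14\ecc(C)$ when the area has been multiplied by a factor in $[\theta/2,2\theta]$.
\end{enumerate}
Fact (F2) is the linear stability of the circle. Indeed, by comparison with circles and interior parabolic estimates, at positive times the curve is a graph of size $O(\ecc(C))$ in every $C^k$ over a shrinking circle of radius $r$. Up to a quadratic error, its Fourier modes of order $j\ge2$ decay relative to $r$ like $r^{j^2-2}$.

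\begin{proposition}\label{bowl}
If $\Omega$ contains a half-plane, then $\Omega=\R^2$ and $u$ is rotational.
\end{proposition}
\begin{proof}
No chord of $\Omega$ is bounded, so the hypotheses of Lemma \ref{width} cannot hold in any coordinates.

\emph{Step 1: the sets $C_t$ are bounded.} They have a common recession cone $\Gamma$. It contains no line, since $u$ is not a catenary. If $\Gamma$ were a ray along the $y$-axis, then $g(y,z_1)=o(|y|)$, and Lemma \ref{width} would apply far out along this ray.

Suppose that $\Gamma=\{y\ge\sigma|x|\}$ with $\sigma>0$. The level curves are then graphs $y=d(x,z)$ with $d$ convex and $|d_x|\le\sigma$. For fixed $z$ we have $d=\sigma|x|+o(|x|)$, and hence $d_z=o(|x|)$. As in \eqref{lin}, $Pd\ge0$. Fix $z_0$ and let $t=\tau(z_1)-\tau(z_0)\to\infty$. Integrating $\eps Pd$ gives
\[
\int_{-r}^r\big(d(x,z_0)-d(x,z_1)\big)dx\le2\sigma t+\eps(z_0)\int_{-r}^r|d_z(x,z_0)|\,dx=2\sigma t+o(r^2).
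\]
The function $\sigma|x|-d(x,z_1)$ is non-decreasing in $|x|$ on each half-line. Taking $r=M\sqrt t$ with $M$ arbitrarily large, we find that it is $o(\sqrt t)$ on $|x|\le\sqrt t$. Over this interval the region between the levels $z_0$ and $z_1$ thus has area $o(t)$, while each level curve in it turns by a definite angle. This contradicts \eqref{area}.

\emph{Step 2: area and diameter.} Integrating \eqref{area} gives, for $t<t'$,
\begin{equation}\label{area2}
0\le|C_{t'}|-|C_t|-2\pi(t'-t)\le|\partial C_{t'}|\sup_{C_{t'}\setminus C_t}\eps\gamma .
\end{equation}
The inradius of $C_t$ tends to infinity, so $|\partial C_t|=o(|C_t|)$, and hence $|C_t|\sim2\pi t$.

Place a diameter of $C_t$, of length $d$, on the $y$-axis with its midpoint at $0$. The chord of $C_{2t}$ on $y=0$ has length $g_1\le2|C_{2t}|/d$. Since Lemma \ref{width} does not apply, $d\le2\Lambda g_1$ for large $t$. So $d=O(\sqrt t)$. On $\partial C_t$, convexity now gives $\gamma\le1/|Du|\le d/(u-\min u)=O(t^{-1/2})$. The right side of \eqref{area2} is therefore $O(\sqrt{t'/t})$, and $|C_t|=2\pi t+O(\log t)$.

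\emph{Step 3: the level curves are asymptotic to concentric circles.} Let $\hat C$ be the result of evolving $C_t$ by curve shortening flow for time $(1-\theta)t$. By comparison $C_{\theta t}\subseteq\hat C$, and by \eqref{area2} the difference has bounded area. By (F1) and compactness, $\partial\hat C$ has curvature $O(t^{-1/2})$. So a cap of $\hat C$ of depth $h$ has area at least $ch^{3/2}t^{1/4}$, and $d_H(C_{\theta t},\hat C)=O(t^{-1/6})$. With (F2) this gives
\begin{equation}\label{iter}
\ecc(C_{\theta t})\le\tfrac12\ecc(C_t)+O(t^{-2/3})\quad\text{whenever }\ecc(C_t)\le e_0 .
\end{equation}

Fix a large $t$ and put $t_k=\theta^{-k}t$. A subsequence of $C_{t_k}/\sqrt{t_k}$ converges to a convex body of area $2\pi$. By (F1) and the same comparison, there is $j$ such that $\ecc(C_{t_{k-j}})\le e_0$ for infinitely many $k$. Iterating \eqref{iter} down from these levels gives $\ecc(C_t)=O(t^{-2/3})$.

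So $C_t$ lies within $O(t^{-1/6})$ of a disc of radius $\sqrt{2t}$, with some center $A_t$. Comparison with shrinking circles gives $|A_t-A_{t'}|=O(t^{-1/6})$ for $\theta t\le t'\le t$. Hence $A_t$ converges, say to $0$. Thus $\Omega=\R^2$ and
\begin{equation}\label{asym}
\sqrt{2\tau(u(X))}=|X|+o(1).
\end{equation}

\emph{Step 4: symmetry.} Suppose that $Du(X_0)$ and $X_0$ are linearly independent. Let $\tilde u$ be the reflection of $u$ in the line through $X_0$ with direction $Du(X_0)$. It satisfies \eqref{asym} with $|X-A|$ in place of $|X|$, for some $A\ne0$. The difference $u-\tilde u$ has a tangency at $X_0$, and its nodal set has no cycles. So four nodal arcs, meeting only at $X_0$, run from $X_0$ to infinity. By \eqref{asym}, each has limiting direction $e$ or $-e$, where $e\perp A$ is a unit vector.

These arcs bound four regions. Choose one, $D$, that contains the far part of neither ray $\pm\R_+A$. Its two boundary arcs have the same limiting direction, since otherwise they would separate these rays. So we may assume that $X/|X|\to e$ at infinity in $D$.

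By \eqref{asym} and convexity, $\partial_e\tilde u\ge-M$ on $\overline D$ for some $M>0$. For $s>0$, the supersolution $\tilde u(X+se)+Ms$ is therefore at least $\tilde u=u$ on $\partial D$. By \eqref{asym} it exceeds $u$ far out in $D$. So it is at least $u$ in $D$, and $s\to0$ gives $u\le\tilde u$ there. In the same way $\tilde u\le u$ in $D$. Hence $u\equiv\tilde u$, which contradicts $A\neq0$.
\end{proof}

Two rotational solutions with the same axis and the same minimum coincide, because their difference is radial and has a tangency at the center.

\subsection{$\Omega$ is a strip}
Let $\Omega=\{|x|<l\}$ and $\eps_\infty=\eps(\infty)$. By Lemma \ref{chord}, $\lambda:=2l/\pi>\eps_\infty$ and $u\ge c_l:=\ell^{-1}(l)$. Let $\mathfrak c(x)$ be the catenary on $\Omega$.

If $u(0,y)$ is bounded as $y\to-\infty$, then $u_y\ge0$, and by Lemma \ref{compact} $u(\cdot,y)\to\mathfrak c$. So after a reflection either $u=\mathfrak c$, or $u$ is of one of two types:
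\begin{enumerate}[I.]
\item $u_y>0$, $u(\cdot,y)\to\mathfrak c$ as $y\to-\infty$, and $u\to\infty$ as $y\to+\infty$;
\item $u\to\infty$ as $y\to\pm\infty$.
\end{enumerate}
The strict inequality in type I comes from the strong maximum principle.

Write the upper arc of $\partial C_t$ as a concave graph $y=Y(x,t)$. Put $\vartheta=-\arctan Y_x$, extended by $\pm\pi/2$ to $[-l,l]$, and
\[
\Theta(x)=\arctan\frac{\lambda\tan(x/\lambda)}{\sqrt{\lambda^2-\eps_\infty^2}} .
\]

\begin{lemma}\label{shape}
For $u$ of type I or II and each $\delta>0$, the set of $t$ with $\sup_x|\vartheta(x,t)-\Theta(x)|>\delta$ has density zero at infinity.
\end{lemma}
\begin{proof}
Put $Y^+(t)=\max_xY(x,t)$ and $A^+(t)=|C_t\cap\{y>0\}|$. By convexity these are comparable. The arc $\partial C_t\cap\{y>0\}$ turns by $\pi+o(1)$, so \eqref{area} gives $Y^+(t)\ge ct$. By Lemma \ref{width}, for each $\delta$ there is $M$ such that, for large $t$,
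\begin{equation}\label{full}
\text{the chords of $C_{t+M}$ with $M\le y\le Y^+(t)-M$ have length at least }\frac{2l}{1+\delta}.
\end{equation}

Suppose that $\eps_\infty>0$. Then the convex function $\min_xu(x,y)$ grows linearly, and its slope tends to some $s\in(0,\infty)$. Translate the graph in $y$ and $z$ so that the tip of $\partial C_t$ has $y=z=0$. By Lemma \ref{compact}, subsequences converge to convex solutions of $\cQ u=1/\eps_\infty$. Their epigraphs contain a line of direction $(0,1,s)$, so they are tilted grim reapers. By \eqref{full} their domain is all of $\Omega$. The limit is therefore $sy-\lambda^2\eps_\infty^{-1}\log\cos(x/\lambda)$, with $\lambda^2=\eps_\infty^2(1+s^2)$. Hence $\vartheta\to\Theta$ pointwise, and uniformly by monotonicity.

Suppose that $\eps_\infty=0$, so that $\Theta=x/\lambda$. Integrate \eqref{area} over $(C_t\setminus C_{t_0})\cap\{y>0\}$, where $t_0=\tau(z_0)$. This gives $A^+(t)\le\pi t+o(t)+C\eps(z_0)Y^+(t)$. As $z_0$ is arbitrary, $A^+(t)\le\pi t+o(t)$. Then \eqref{full} gives $Y^+(t)\le t/\lambda+o(t)$. For $\theta_0<\pi/2$ define
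\[
Z(t)=\int_{-\theta_0}^{\theta_0}\max_x\big(Y(x,t)+x\tan\theta\big)\,d\theta\ \le\ 2\theta_0t/\lambda+o(t).
\]
The bound on the normal speed reads $Y_t\ge\vartheta_x$. So, with $J=\{x:|\vartheta|<\theta_0\}$, we have $Z'=\int_JY_t\vartheta_x\,dx\ge\int_J\vartheta_x^2\,dx$ for almost every $t$. It follows that
\[
\int_J(\vartheta_x-1/\lambda)^2dx\le Z'+(\pi-4\theta_0)/\lambda .
\]
The mean value of the right side up to time $t$ is at most $(\pi-2\theta_0)/\lambda+o(1)$. When the left side and $\pi-2\theta_0$ are small, $\vartheta-x/\lambda$ is almost constant on $J$, and $J$ almost fills $(-l,l)$. So $\vartheta$ is uniformly close to $x/\lambda$. The lemma follows from Chebyshev's inequality as $\theta_0\to\pi/2$.
\end{proof}

\begin{lemma}\label{two}
Let $u_1,u_2$ be of the same type, and let $0<d<2l$. Put $v(x,y)=u_1(x,y)-u_2(x+d,y)$. Then the strip $-l<x<l-d$ is exhausted by compact convex sets $D$ such that $v$ has exactly two zeros on $\partial D$, is positive at the left end of $D\cap\{y=0\}$, and is negative at its right end. Consequently $\{v>0\}$ and $\{v<0\}$ are connected, and $v$ has no tangency.
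\end{lemma}
\begin{proof}
Let $C^1$ and $C^2$ be the sets $C_t$ of $u_1$ and of $u_2(\cdot+d,\cdot)$, and let $D=\overline{C^1\cap C^2}$. The zeros of $v$ on $\partial D$ are the points of $\partial C^1\cap\partial C^2$. We apply Lemma \ref{shape} to both functions, and in type II also to the lower arcs. There are arbitrarily large $t$ for which the $x$-components $n^1,n^2$ of the outer normals are uniformly as close as we wish to $\sin\Theta(x)$ and $\sin\Theta(x+d)$. Then $n^2-n^1\ge c(d)>0$ at each intersection point. Each such point is thus a corner of $D$ at which $\partial D$ passes from one curve to the other.

Traverse $\partial D\cap\{y\ge0\}$ from right to left. It starts on $\partial C^2$ and ends on $\partial C^1$, and its normal turns monotonically from almost $(1,0)$ to almost $(-1,0)$. So the $x$-component of the normal cannot jump up by $c(d)$, and there is no passage from $\partial C^1$ to $\partial C^2$. This arc therefore contains exactly one zero. In type II the same holds for $y\le0$.

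In type I all outer normals point into $y>0$, so the whole of $\partial D$ contains just one zero. Replace $D$ by $D\cap\{y\ge-k\}$ with $k$ large. On the new edge $v$ is $C^1$-close to $\mathfrak c(x)-\mathfrak c(x+d)$, so it has exactly one zero there.

By the maximum principle, each component of $D\cap\{v\neq0\}$ meets $\partial D$. This gives the last assertion.
\end{proof}

\begin{proposition}\label{wings}
Up to translations in $y$, there is at most one solution of type I, and at most one of type II with a given minimum $c$. For the latter, $c>c_l$.
\end{proposition}
\begin{proof}
If $u_x(x_0,y_0)=0$, then $u(x,y)-u(2x_0-x,y)$ has a tangency. By Lemma \ref{two} this forces $x_0=0$. So $u_x>0$ for $x>0$.

Let $u_1,u_2$ be of the same type. We claim that no component $G$ of $\{u_1>u_2\}$ lies in $\{x>0\}$. Otherwise, for small $d$ the set $\{v>0\}$ would meet $G$, miss $\partial G$, and contain points near $x=-l$. It would thus be disconnected. Applied to $u(x,y)$ and $u(-x,y)$ in both orders, the claim shows that every solution is even in $x$.

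Next, if $u_1-u_2$ has a tangency on the $y$-axis, then $u_1\equiv u_2$. Otherwise at least four nodal domains meet at the tangency, and the reflection in the axis preserves at most two of them. The others miss the axis, against the claim.

In type II the minimum is attained on the axis, so uniqueness follows. Placing the minimum at the origin, we also see that $u$ is even in $y$. If $c=c_l$, equality holds in Lemma \ref{chord} on $y=0$. Then $u-\mathfrak c$ has a line of tangencies, which is impossible.

In type I, let $y_i:(c_l,\infty)\to\R$ be the inverse of $u_i(0,\cdot)$. If $u_1$ and $u_2$ are not translates, then $y_1'-y_2'$ never vanishes. After translating and relabelling, $w=u_1-u_2$ is positive on the negative $y$-axis and negative on the positive $y$-axis. Since $w(0,y)\to0$ as $y\to-\infty$, it has a maximum $M>0$ along the axis.

Take $d$ small. On the axis $v<w\le M$, and $v(0,y)\to\mathfrak c(0)-\mathfrak c(d)<0$ as $y\to-\infty$. So for large $D$ the function $v$ is negative at both ends of $D\cap\{x=0\}$. By Lemma \ref{two} it is then negative on $\partial D\cap\{x\ge0\}$. Hence $v\le M$ on $D\cap\{x\ge0\}$. Letting $D$ exhaust the strip and $d\to0$, and using evenness, we get $w\le M$ everywhere. So $w$ has a positive maximum, a contradiction.
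\end{proof}

\subsection{Existence}
\begin{proof}[End of the proof of Theorem \ref{A}(ii)]
It remains to construct the bowls and the wings. Choose admissible weights with $\eps_k=\eps$ on $(-\infty,k]$ and $b_k<\infty$. Section \ref{s4} applies to them. By \eqref{upper}, Lemma \ref{compact} and uniqueness, their solutions depend continuously on the domain.

On a disc of radius $r$, the solution is rotational. Its minimum tends to $b_k$ as $r\to0$, by Lemma \ref{chord}, and to $-\infty$ as $r\to\infty$, by Proposition \ref{exist}. Choose $r$ so that the minimum is $c$, and let $k\to\infty$. Lemma \ref{compact} gives a rotational solution with minimum $c$. It is entire, because its domain contains a line.

Let $l>\frac\pi2\eps_\infty$ and $c>c_l$. On the rectangle $(-l,l)\times(-r,r)$, as $r$ increases, the minimum passes from $b_k$ to that of the catenary of width $2l$. The latter is less than $c$ for large $k$. So for suitable $r=r_k$ there is a solution $u_k$, even in $x$ and $y$, with minimum $c$. A subsequence converges to a solution $u$ on a strip $|x|<l'\le l$. For each $\delta$, the hypotheses of Lemma \ref{width} hold with strict inequalities for $u$ at suitable high levels. They then hold for $u_k$ with $k$ large, which gives $l\le(1+\delta)l'$. So $l'=l$, and $u$ is of type II with minimum $c$.

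Finally let $c\downarrow c_l$, translating these solutions in $y$ so that $u(0,0)=c_l+1$. By Lemma \ref{chord} the gradients at the origin are bounded. A subsequence converges to a solution, whose domain is $|x|<l$ by the same argument. The limit is not $\mathfrak c$. It is not of type II, since its minimum would then be $c_l$. So, after a reflection, it is of type I.
\end{proof}

\section{Entire $\pes$-maximal graphs}\label{s6}
We recall the Calabi correspondence from \cite[Section 2]{MMS2}. It pairs simply connected spacelike $\pes$-maximal surfaces with $\pe$-minimal immersions having $\eta>0$, uniquely up to horizontal translations. After a half-turn about the vertical axis, the partner of a local graph $u$ is $(X^*,u^*)$, where
\begin{equation}\label{calabi}
dX^*=\frac{e^{\varphi(u)}}W(\mathrm{Id}+Du\otimes Du)\,dX,\qquad du^*=e^{\varphi(u)}du .
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
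By \eqref{partner}, $\dot\eps=\frac d{dz^*}(1/\dot\varphi^*)-1$, so $\varphi$ is admissible. From \eqref{calabi} we get $|dX^*|^2\le e^{2\varphi}ds^2$. Hence the partner of an entire graph is complete, and it is one of the graphs of Theorem \ref{A}. Also $Du^*=Du/W$ and $D^2u^*=e^{-\varphi}a(Du)\,D^2u\,a(Du)\ge0$, so $u^*$ is convex.

Conversely, let $u$ be a solution on $\Omega$. By \eqref{calabi}, $X^*=D\Phi$ for a function $\Phi$ with positive definite Hessian. So $X^*$ is injective, and we must decide when it is onto.

Consider a ray $X_0+te$ in $\Omega$ along which $u$ is eventually increasing. Towards its end $u\to b$ and $u_e\ge c>0$, and convexity gives $|Du|\le Ctu_e$. Hence
\[
\Phi_{ee}=e^\varphi(1+u_e^2)/W\ge c'e^\varphi u_e/t .
\]
Since $e^\varphi\eps$ is non-decreasing, $\int^be^\varphi dz=\int^\infty e^\varphi\eps\,d\varphi=\infty$. So $\Phi_e\to\infty$, whether the ray is finite or infinite.

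The remaining directions form the recession cone $\Gamma$ of the sublevel sets. Along these, $\Phi_e\to\sup_\Omega\Phi_e$ by convexity. If $\Phi_e\to\infty$ along every ray, then $\Phi$ minus any linear function attains a minimum. Therefore
\begin{equation}\label{onto}
X^*\text{ is onto}\iff\sup_\Omega\Phi_e=\infty\ \text{ for every unit vector }e\in\Gamma .
\end{equation}
In case (i), \eqref{upper} shows that $\Gamma$ is the recession cone of $\Omega$. If $\Gamma=\{0\}$, there is nothing more to prove.

Suppose that $\Gamma$ is a ray or a line and that $e=(0,1)\in\Gamma$. Put $m(y)=\min_xu(x,y)$. Since $\Phi_{xy}=e^\varphi u_xu_y/W$ and $u_y\le0$, the maximum of $\Phi_y(\cdot,y)$ is attained where $u_x=0$. Its derivative in $y$ is $e^{\varphi(m)}\sqrt{1+m'^2}$, and $m'$ is bounded as $y\to\infty$. So the condition in \eqref{onto} becomes $\int^\infty e^{\varphi(m(y))}dy=\infty$. This holds on strips, where $u$ is bounded below. Case (ii) follows.

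In case (i), let $\Gamma$ be a ray. For large $y$, the chord of $\Omega$ at $y$ is comparable to $\rho=\rho_\Omega(y)$, so $m(y)\ge-C\rho$ by Lemma \ref{chord}. On a disc of radius $r\ge1$, the function $M(1)-\delta(r^2-|X-X_0|^2)/r$ is a supersolution for a small $\delta$ independent of $r$. Together with \eqref{upper}, this gives $m(2y)\le\min(M',C-c\rho)$ for some $M'<b$. As $f(z)=O(1/|z|)$ at $-\infty$, multiplying $\rho$ by a constant changes $e^{\varphi(-\rho)}$ only by a bounded factor. So the condition is the one in the statement.

Finally let $\Gamma=\{y\ge\sigma|x|\}$, so that $\rho_\Omega(r)$ is comparable to $r$. By the proof of Proposition \ref{unique}, far out on the $y$-axis $Du$ is bounded and $-u$ is comparable to $y$. For each unit vector $e=(e_1,e_2)\in\Gamma$ we have $e_2>0$ and $u_eu_y\ge0$. So $\Phi_{ey}=e^\varphi(e_2+u_eu_y)/W$ is comparable to $e^{\varphi(-y)}$ there. Hence $X^*$ is onto exactly when $\int^\infty e^{\varphi(-y)}dy=\infty$, which is again the stated condition.
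\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} L. Bers, Local behavior of solutions of general linear elliptic equations, \emph{Comm. Pure Appl. Math.} 8 (1955).
\bibitem{BLT} T. Bourni, M. Langford, G. Tinaglia, On the existence of translating solutions of mean curvature flow in slab regions, \emph{Anal. PDE} 13 (2020).
\bibitem{Ca} E. Calabi, Examples of Bernstein problems for some nonlinear equations, \emph{Proc. Sympos. Pure Math.} 15 (1970).
\bibitem{CQ} Q. Chen, H. Qiu, Rigidity of self-shrinkers and translating solitons of mean curvature flows, \emph{Adv. Math.} 294 (2016).
\bibitem{Di} Q. Ding, Entire spacelike translating solitons in Minkowski space, \emph{J. Funct. Anal.} 265 (2013).
\bibitem{GH} M. Gage, R. S. Hamilton, The heat equation shrinking convex plane curves, \emph{J. Differential Geom.} 23 (1986).
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
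\bibitem{HSW} Q. Han, W. Shen, Y. Wang, Minimal graphs in the hyperbolic space with singular asymptotic boundaries, arXiv:1603.03857.
\bibitem{HIMW} D. Hoffman, T. Ilmanen, F. Mart\'in, B. White, Graphical translators for mean curvature flow, \emph{Calc. Var. Partial Differential Equations} 58 (2019).
\bibitem{Ho} E. Hopf, On S. Bernstein's theorem on surfaces $z(x,y)$ of nonpositive curvature, \emph{Proc. Amer. Math. Soc.} 1 (1950).
\bibitem{Ke} A. U. Kennington, Power concavity and boundary value problems, \emph{Indiana Univ. Math. J.} 34 (1985).
\bibitem{Ko1} N. Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, \emph{Indiana Univ. Math. J.} 32 (1983).
\bibitem{Ko2} N. Korevaar, An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation, \emph{Proc. Sympos. Pure Math.} 45, Part 2 (1986).
\bibitem{Li} F.-H. Lin, On the Dirichlet problem for minimal graphs in hyperbolic space, \emph{Invent. Math.} 96 (1989).
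\bibitem{Lo1} R. L\'opez, Invariant singular minimal surfaces, \emph{Ann. Global Anal. Geom.} 53 (2018).
\bibitem{Lo2} R. L\'opez, The Dirichlet problem for the $\alpha$-singular minimal surface equation, arXiv:1809.06302.
\bibitem{Lo3} R. L\'opez, The two-dimensional analogue of the Lorentzian catenary and the Dirichlet problem, arXiv:1902.04016.
\bibitem{MM1} A. Mart\'inez, A. L. Mart\'inez-Trivi\~no, A Calabi's type correspondence, arXiv:1901.11451.
\bibitem{MM2} A. Mart\'inez, A. L. Mart\'inez-Trivi\~no, Equilibrium of surfaces in a vertical force field, arXiv:1910.07795.
\bibitem{MM3} A. Mart\'inez, A. L. Mart\'inez-Trivi\~no, Calabi--Bernstein type results for critical points of a weighted area functional in $\R^3$ and $\LL^3$, arXiv:2305.06649.
\bibitem{MMS1} A. Mart\'inez, A. L. Mart\'inez-Trivi\~no, J. P. dos Santos, Mean convex properly embedded $\pe$-minimal surfaces in $\R^3$, arXiv:2011.15029.
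\bibitem{MMS2} A. Mart\'inez, A. L. Mart\'inez-Trivi\~no, J. P. dos Santos, Stationary surfaces of height-dependent weighted area functionals in $\R^3$ and $\LL^3$, arXiv:2405.12911.
\bibitem{ST} R. Sa Earp, E. Toubiana, Existence and uniqueness of minimal graphs in hyperbolic space, \emph{Asian J. Math.} 4 (2000).
\bibitem{SX} J. Spruck, L. Xiao, Complete translating solitons to the mean curvature flow in $\R^3$ with nonnegative mean curvature, \emph{Amer. J. Math.} 142 (2020).
\bibitem{Wa} X.-J. Wang, Convex solutions to the mean curvature flow, \emph{Ann. of Math.} 173 (2011).
\bibitem{Ya} S.-T. Yau, Harmonic functions on complete Riemannian manifolds, \emph{Comm. Pure Appl. Math.} 28 (1975).
\end{thebibliography}
\end{document}
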